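\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\vre}{\varepsilon}
\newcommand{\dimp}{\dim_{\mathrm P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[Nondense orbits and uncountably many bases]
{Nondense orbits, fractals, and\\ uncountably many bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be any measure of positive dimension on $\R$. We prove that for all
but countably many pairs $(b,c)$ with $b>1$ and $c\ne0$, the sequence $(cb^nx)$
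is dense modulo one for $\mu$-almost every $x$. No invariance, self-similarity
or Fourier decay is assumed, and the theorem extends to moving targets and
$C^1$ images. Thus the countable intersection property of Schmidt's game is
optimal: the numbers whose orbits are nondense in every base of a given Borel
set form a set of dimension $1$ if that set of bases is countable, and of
dimension $0$ otherwise. We prove the corresponding theorem for Koksma's
sequences $(\xi x^n)$, and show that the multiplicative convolution of an
absolutely decaying measure with any non-atomic measure is a Rajchman measure.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Write $\|t\|$ for the distance from $t\in\R$ to the nearest integer. Given a
sequence $\ct=(t_n)$ of positive numbers and a real sequence $\cy=(y_n)$ of
targets, put
$$\tilde E(\ct,\cy)=\big\{x\in\R:\ \liminf_{n\to\infty}\|t_nx-y_n\|>0\big\}.$$
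We write $b$ in place of $\ct$ if $t_n=b^n$ for a real $b>1$, and $y$ in place
of $\cy$ if the targets are constant. The sequence $(b^nx)$ fails to be dense
modulo one exactly when $x\in\tilde E(b,y)$ for some rational $y$. For an
integer $b$ this means that some block of digits is missing from the base-$b$
expansion of $x$.

By Weyl's theorem \cite{We} the sets $\tilde E(b,y)$ have Lebesgue measure
zero. They are nevertheless large, as W.\ Schmidt \cite{S} discovered by means
of his game. Broderick, Bugeaud, Fishman, Kleinbock and Weiss
\cite[Theorem 1.1 and Corollary 4.2]{BBFKW} proved the following general form
of this fact. Let $K$ be the support of an absolutely decaying measure (see
\S\ref{measures}). Then any countable intersection of bi-Lipschitz images of
sets $\tilde E(\ct,\cy)$, with $\ct$ {\sl lacunary\/} (that is,
$\inf t_{n+1}/t_n>1$), is winning on $K$. It therefore meets $K$ in a set of
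positive Hausdorff dimension, and has dimension $1$ in $\R$. In particular $K$
contains many numbers normal to no integer base.

Two questions remain. The first is raised in \cite[\S5.2]{BBFKW}: what general
conditions on a measure make the sets $\tilde E(b,y)$ null? The second concerns
the reach of the method. The game handles countably many conditions at a time,
while there is a continuum of real bases. Is this a limitation of the game, or
a property of the numbers?

The first question has been studied for measures with additional structure.
Cassels \cite{C} treated the Cantor measure, and Host \cite{Ho} the
$\times a$-invariant ergodic measures of positive entropy. Hochman and Shmerkin
\cite{HS} gave a criterion for normality in a Pisot base for measures whose
sceneries equidistribute, and self-similar measures are treated in \cite{ABS}.
Recently Hochman \cite{H2} proved that almost every point of a non-atomic
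$\times a$-ergodic measure has a dense orbit in each independent integer base,
even in entropy zero.

We show that no structure is needed if countably many exceptions are allowed.
Say that a finite Borel measure has {\sl positive dimension\/} if it vanishes
on every Borel set of packing dimension zero. This is weaker than asking it to
vanish on sets of Hausdorff dimension zero.

\begin{thm}\label{main}
Let $\mu$ be a measure of positive dimension on $\R$.
\begin{itemize}
\item[(a)] There is a countable set $\Lambda\subset(1,\infty)$ such that
$$\mu\big(\psi^{-1}\tilde E(b,\cy)\big)=0$$
for every $b>1$ outside $\Lambda$, every $C^1$ diffeomorphism $\psi$ of $\R$
and every $\cy$.
\item[(b)] Let $\ct$ be lacunary with $\sup t_{n+1}/t_n<\infty$. Let $\Psi$ be
a family of $C^1$ maps $\R\to\R$ such that the derivatives of any two distinct
members differ $\mu$-almost everywhere. Then all but countably many
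$\psi\in\Psi$ satisfy $\mu\big(\psi^{-1}\tilde E(\ct,\cy)\big)=0$ for
every~$\cy$.
\end{itemize}
In particular, for all but countably many pairs $(b,c)$ with $b>1$ and
$c\ne0$, the sequence $(cb^nx)$ is dense modulo one for $\mu$-almost every $x$.
\end{thm}

This bound on the exceptional set is best possible. Indeed, by \cite{BBFKW} and
Frostman's lemma, any countable set of pairs consists of exceptions for some
measure of dimension as close to $1$ as we wish. We also obtain a complete
answer to the second question for Borel families.

\begin{cor}\label{dichotomy}
Let $B\subset(1,\infty)\times(\R\smallsetminus\{0\})$ be a Borel set, and let
$N(B)$ be the set of $x\in\R$ such that $(cb^nx)$ is dense modulo one for no
$(b,c)\in B$. If $B$ is countable, then $N(B)$ has Hausdorff dimension $1$. If
$B$ is uncountable, then $N(B)$ has packing dimension $0$.
\end{cor}

The first assertion is that of \cite{BBFKW}. The second applies however thin
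the uncountable set $B$ may be.

One can also let the base be the random variable. Koksma \cite{K} proved that
for $\xi\ne0$ the sequence $(\xi x^n)$ is uniformly distributed modulo one for
Lebesgue almost every $x>1$. Baker \cite{Ba} obtained results of this kind for
certain self-similar measures. On the other hand, the $x>1$ for which $(x^n)$
is not dense form a set of dimension $1$ \cite{P}, so exceptions must be
allowed in the next statement.

\begin{thm}\label{koksma}
Let $\mu$ be a measure of positive dimension on $(1,\infty)$. For all but
countably many $\xi\in\R$, the sequence $(\xi x^n)$ is dense modulo one for
$\mu$-almost every $x$.
\end{thm}

\begin{cor}\label{product}
Let $\mu$ and $\nu$ be non-atomic probability measures on $\R$ and on
$(1,\infty)$ respectively. If at least one of them has positive dimension, then
$(xb^n)$ is dense modulo one for $\mu\times\nu$-almost every $(x,b)$.
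\end{cor}

For the measures considered in \cite{BBFKW} the same phenomenon can be seen on
the Fourier side, and no condition on the growth of $\ct$ is then needed. Put
$e(t)=e^{2\pi it}$ and $\hat\nu(\lambda)=\int e(\lambda t)\,d\nu(t)$. A measure
is {\sl Rajchman\/} if its Fourier transform vanishes at infinity.

\begin{thm}\label{rajchman}
Let $\mu$ be an absolutely decaying probability measure on $\R$. Then for every
non-atomic probability measure $\nu$ on $\R$,
\begin{equation}\label{wiener}
\lim_{|\lambda|\to\infty}\int|\hat\nu(\lambda x)|^2\,d\mu(x)=0,
\end{equation}
so the image of $\mu\times\nu$ under $(x,c)\mapsto cx$ is Rajchman. Moreover,
for every unbounded $\ct$ and every $\cy$ one has
$\mu\big(c^{-1}\tilde E(\ct,\cy)\big)=0$ for all but countably many $c\ne0$.
\end{thm}

Theorems \ref{main} and \ref{koksma} are deduced from uniform dimension bounds
for {\sl finite\/} intersections, Theorems \ref{bases} and \ref{trees}. For
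multiplicatively independent integer bases and fixed targets, bounds sharper
than Theorem \ref{bases} come from the solution of Furstenberg's intersection
conjecture by Shmerkin \cite{Sh} and Wu \cite{Wu1}, and from its extension to
several bases by Corso and Shmerkin \cite{CS}. Those results concern invariant
sets, and for a non-integer $b$ the sequence $(b^nx\bmod 1)$ is not an orbit of
a map of the circle.

Two earlier ideas lie behind the proof of Theorem \ref{main}(a). One is that an
exceptional base should show up as a frequency of the process of zooming in on
$\mu$ \cite{HS}. The other is to average the Fourier transform of a small piece
of $\mu$ over dilations \cite{H1}. The closest relative of Theorem
\ref{main}(b) that we know is Wu's theorem \cite{Wu2} that the projections of
an ergodic CP-distribution lose dimension in only countably many directions.
That theorem rests on an entropy increase result from additive combinatorics.
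Our argument uses instead the parallelogram law along a binary tree of
dilations.

In \S\ref{measures} we collect two preliminary lemmas. Finite families of bases
are treated in \S\ref{sec:bases}, and finite families of dilations in
\S\ref{sec:trees}. The results stated above are proved in \S\ref{proofs}. In
\S\ref{further} we show by examples that the hypotheses are needed, and list
what remains open.

\section{Measures of positive dimension}\label{measures}

We denote packing dimension by $\dimp$. It is stable under countable unions,
and lies between Hausdorff dimension and upper box dimension. Let $B(x,r)$ be
the closed interval with center $x$ and radius $r$. As in \cite{BBFKW}, a
measure $\mu$ is {\sl absolutely decaying\/} if there are $C,\gamma,r_0>0$ with
$$\mu\big(B(x,r)\cap B(y,\vre r)\big)<C\vre^\gamma\mu\big(B(x,r)\big)$$
for all $x\in\supp\mu$, $y\in\R$, $0<r\le r_0$ and $\vre>0$. The only
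consequence we use is that, for some $0<\theta<1$,
\begin{equation}\label{efd}
\mu\big(B(x,\theta r)\big)\le\tfrac12\,\mu\big(B(x,r)\big)
\qquad(x\in\supp\mu,\ 0<r\le r_0).
\end{equation}

\begin{lem}\label{pieces}
Let $\mu$ have positive dimension. There are Borel sets $X_1,X_2,\dots$, whose
union has full measure, such that $\dimp Y>1/j$ for every Borel set
$Y\subset X_j$ with $\mu(Y)>0$.
\end{lem}

\begin{proof}
The Borel sets of packing dimension at most $1/j$ are closed under countable
unions, so one of them, $N_j$, has maximal measure. Let $X_j$ be its
complement. The set $\bigcap_jN_j$ has packing dimension zero, and is therefore
null.
\end{proof}

The next standard fact is the only way in which the targets enter. Its
conclusion does not involve $y$, which is why they may move.

\begin{lem}\label{fejer}
For $\delta>0$ put $H=H(\delta)=\lceil\delta^{-2}\rceil$ and
$\kappa=\kappa(\delta)=1/(16H)$. Let $\rho$ be a probability measure on $\R$,
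and suppose that for some $y$ one has $\|t-y\|\ge\delta$ for $\rho$-almost
every $t$. Then $\sum_{h=1}^H|\hat\rho(h)|^2\ge\kappa$.
\end{lem}

\begin{proof}
For $\|t\|\ge\delta$ the Fej\'er kernel satisfies
$$\sum_{|h|\le H}\Big(1-\frac{|h|}{H+1}\Big)e(ht)
\le\frac1{4(H+1)\delta^2}\le\frac12 .$$
Replace $t$ by $t-y$ and integrate. This gives
$\sum_{h=1}^H|\hat\rho(h)|\ge1/4$, and the Cauchy--Schwarz inequality finishes
the proof.
\end{proof}

\section{Finitely many bases}\label{sec:bases}

We first show that a bounded Lipschitz function cannot exceed its mean along
many arithmetic progressions with distinct differences.

\begin{lem}\label{sampling}
Given $L,A>1$ and $\vre>0$, there is $k$ with the following property. Let
$G:\R\to[0,L]$ be $L$-Lipschitz, let $\tau_1,\dots,\tau_k\in[1/A,A]$ be
distinct, and let $u_1,\dots,u_k\in\R$. Then for every sufficiently large $T$
there is $i\le k$ such that
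\begin{equation}\label{sample}
\frac{\tau_i}T\sum_{t\in(u_i+\tau_i\Z)\cap[0,T]}G(t)
\le\frac1T\int_0^TG(v)\,dv+\vre .
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be a Fej\'er kernel, of degree $M$ so large that
$\int_0^1\|v\|P(v)\,dv\le\vre/(4LA)$. Take $k>16M^3L^2/\vre^2$. For
$t\in u_i+\tau_i\Z$ the Lipschitz condition gives
$$\tau_iG(t)\le\int_{t-\tau_i/2}^{t+\tau_i/2}
G(v)P\Big(\frac{v-u_i}{\tau_i}\Big)dv+\frac{\vre\tau_i}4 .$$
Put $a_T(\xi)=\frac1T\int_0^TG(v)e(\xi v)\,dv$. Summing over $t$ and expanding
$P$, we find that the left side of \eqref{sample} is at most
$$a_T(0)+2\sum_{j=1}^M|a_T(j/\tau_i)|+\frac\vre4+O(1/T).$$

Suppose that $T$ is large and \eqref{sample} fails for every $i$. Then for each
$i$ there is $1\le j\le M$ with $|a_T(j/\tau_i)|\ge\vre/(4M)$. At least $k/M$
indices $i$ share the same $j$, and the corresponding frequencies $j/\tau_i$
are distinct. They belong to a finite set independent of $T$, so the functions
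$e(jv/\tau_i)$ are orthonormal in $L^2([0,T],dv/T)$ up to errors $O(1/T)$.
Bessel's inequality now yields $(k/M)(\vre/4M)^2\le L^2+o(1)$, contrary to the
choice of $k$.
\end{proof}

\begin{thm}\label{bases}
Given $\delta,s>0$ and $A>1$, there is $k$ with the following property. Let
$b_1,\dots,b_k\in[2^{1/A},2^A]$ be distinct, let $\psi_1,\dots,\psi_k$ be $C^1$
diffeomorphisms of $\R$, and let $y_{i,n}\in\R$. Then the set of $x$ such that
\begin{equation}\label{avoid}
\|b_i^n\psi_i(x)-y_{i,n}\|\ge\delta
\end{equation}
for all $i\le k$ and all large $n$ has packing dimension at most $s$.
\end{thm}

\begin{proof}
Let $H=H(\delta/2)$ and $\kappa=\kappa(\delta/2)$. Let $W$ be a large integer,
to be chosen in terms of $\delta,s,A$. Changing signs, we may assume that
$\psi_i'>0$. The line is a countable union of bounded intervals $J$ on each of
which there are constants $\lambda_i>0$ with
\begin{equation}\label{linear}
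|\psi_i'(x)-\lambda_i|\le2^{-W-A-1}\delta\lambda_i\qquad(x\in J,\ i\le k).
\end{equation}
So it suffices to bound the upper box dimension of the set $E$ of $x\in J$
satisfying \eqref{avoid} for all $i$ and all $n\ge n_0$, with $J$ and $n_0$
fixed.

\smallskip
{\sl Rich scales.} Call an integer $m\ge W$ {\sl rich\/} if some dyadic
interval of length $2^{W-m}$ contains at least $2W$ dyadic intervals of length
$2^{-m}$ which meet $E$. Let $r(T)$ be the number of rich $m\le T$, and let
$N(m)$ be the number of dyadic intervals of length $2^{-m}$ meeting $E$. Always
$N(m)\le2^WN(m-W)$, and $N(m)\le2W\,N(m-W)$ if $m$ is not rich. Some residue
class modulo $W$ contains at most $r(T)/W$ rich integers $m\le T$. Iterating
along that class gives
\begin{equation}\label{count}
\log_2N(T)\le r(T)+\frac{\log_2(2W)}W\,T+O(1).
\end{equation}

For each rich $m$, take one point of $E$ from every second interval in the
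definition. This gives points $x_1<\dots<x_W$ of $E$ with
$$|p-p'|\,2^{-m}\le|x_p-x_{p'}|\le2^{W-m}.$$
Let $\rho_m$ be the uniform probability measure on them, and define
$$g_m(t)=\sum_{h=1}^H|\hat\rho_m(h2^t)|^2
=\frac1{W^2}\sum_{h=1}^H\sum_{p,p'}e\big(h2^t(x_p-x_{p'})\big),$$
$$G(t)=\sum_{m\text{ rich}}\max\Big(0,1-\frac{|t-m|}A\Big)\,g_m(t).$$
By the upper bound on $|x_p-x_{p'}|$, the function $G\ge0$ is bounded by $L$
and is $L$-Lipschitz, where $L$ depends only on $\delta,A,W$.

\smallskip
{\sl The mean of $G$ is small.} For $p\ne p'$, integration by parts and the
lower bound on $|x_p-x_{p'}|$ give
$$\int_{m-A}^{m+A}e\big(h2^t(x_p-x_{p'})\big)\,dt=O_A\big(1/|p-p'|\big).$$
Hence, with $C_1$ depending only on $\delta$ and $A$,
\begin{equation}\label{mean}
\limsup_{T\to\infty}\frac1T\int_0^TG(v)\,dv\le C_1\frac{\log(2W)}W .
\end{equation}

\smallskip
{\sl $G$ is large along $k$ progressions.} Put $\tau_i=\log_2b_i$ and
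$u_i=\log_2\lambda_i$. Let $m$ be rich and large. There is $n\ge n_0$ such that
$t=u_i+n\tau_i$ satisfies $|t-m|\le A/2$. Since $2^t=\lambda_ib_i^n$, it
follows from \eqref{linear} that
$$\big|b_i^n\psi_i(x_p)-b_i^n\psi_i(x_1)-2^t(x_p-x_1)\big|
\le2^{-W-A-1}\delta\,2^t\,2^{W-m}\le\delta/2 .$$
By \eqref{avoid}, the numbers $2^tx_p$ therefore stay at distance at least
$\delta/2$ modulo one from a point which does not depend on $p$. Lemma
\ref{fejer} gives $g_m(t)\ge\kappa$, so the term with index $m$ contributes at
least $\kappa/2$ to $G(t)$. Consequently, for every $i\le k$,
\begin{equation}\label{large}
\sum_{t\in(u_i+\tau_i\Z)\cap[0,T]}G(t)\ge\frac\kappa2\,r(T)-O(1).
\end{equation}

Let $k$ be given by Lemma \ref{sampling} with $\vre=1/W$. From \eqref{sample},
\eqref{mean} and \eqref{large} we get
$$\limsup_{T\to\infty}\frac{r(T)}T
\le\frac{2A}\kappa\cdot\frac{C_1\log(2W)+1}W .$$
By \eqref{count}, the upper box dimension of $E$ is at most $s$ once $W$ is
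large enough in terms of $\delta,s,A$.
\end{proof}

\section{Trees of dilations}\label{sec:trees}

The literal analogue of Theorem \ref{bases} for dilations is false: the
$\times3$-orbits of all the sets $3^jK$, with $K$ the middle third Cantor set,
avoid one and the same interval. What matters is the depth to which the set of
dilations branches. We work in a setting which covers both $t_n\psi(x)$ and
$\xi x^n$.

\begin{defn}
Let $J$ be a compact interval and $q,R>1$. A sequence of continuous increasing
maps $f_n:J\to\R$ is {\sl $(q,R)$-regular\/} if there is $a>0$ such that
$$|f_n(I)|\ge aq^n|I|\quad\text{and}\quad|f_{n+1}(I)|\le R\,|f_n(I)|$$
for all $n$ and all intervals $I\subset J$.
\end{defn}

Fix such a sequence. For a continuous function $c:J\to\R$ put
$$f_n^c(x)=\int_{\min J}^xc\,df_n,$$
$$E(c,\cy,\delta)=\big\{x\in J:\ \|f^c_n(x)-y_n\|\ge\delta
\text{ for all large }n\big\}.$$
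For binary words $v,w$ we write $v\preceq w$ if $w$ begins with $v$, and $|v|$
for the length of $v$.

\begin{defn}
Real numbers $c_w$, $w\in\{0,1\}^D$, form an {\sl $\vre$-tree of depth $D$\/}
if for every binary word $v$ with $|v|<D$ there is $d_v\ne0$ such that
\begin{equation}\label{tree}
|c_{w'}-c_w-d_v|<\vre|d_v|\quad\text{whenever }v0\preceq w\text{ and }
v1\preceq w'.
\end{equation}
\end{defn}

\begin{thm}\label{trees}
Given $\delta,s>0$ and $q,R>1$, there are $D$ and $\vre>0$ with the following
property. Let $(f_n)$ be $(q,R)$-regular on $J$. For $w\in\{0,1\}^D$ let $c_w$
be a continuous function on $J$ and $\cy_w=(y_{w,n})$ a real sequence. Then the
set of $x\in\bigcap_wE(c_w,\cy_w,\delta)$ at which the numbers $c_w(x)$ form an
$\vre$-tree has packing dimension at most $s$.
\end{thm}

\begin{proof}
Let $H=H(\delta)$ and $\kappa=\kappa(\delta)$. Choose an integer $W$ with
$(\log4)/W\le\frac s2\log q$, put
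$$\vre=\frac{\sqrt\kappa}{3\pi H^{3/2}},\qquad
\eta=\frac{\sqrt\kappa}{2HR^W},$$
and choose $D$ with
\begin{equation}\label{depth}
\frac{4H\log(3R)}{D\eta^2}\le\frac s2\log q .
\end{equation}

The inequalities \eqref{tree} are strict. Hence the set where the $c_w(x)$ form
an $\vre$-tree is a countable union of compact intervals, on each of which
\eqref{tree} holds with constants $d_v$ independent of $x$. We may replace $J$
by one of these intervals, since this changes each $f_n^{c_w}$ by a constant,
which can be absorbed into the target. It then suffices to bound the upper box
dimension of
$$E=\big\{x\in J:\ \|f_n^{c_w}(x)-y_{w,n}\|\ge\delta
\text{ for all $w$ and all }n\ge n_0\big\}$$
for a fixed $n_0\ge1$; we assume $E\neq\varnothing$. For large $N$ let
$r_N=q^{-N}/(aH\min_v|d_v|)$. Let $S$ be an $r_N$-separated subset of $E$ of
maximal size, and let $\sigma$ be the uniform probability measure on $S$. We
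must show that
\begin{equation}\label{goal}
\log\#S\le sN\log q+O(1)\qquad(N\to\infty).
\end{equation}

\smallskip
{\sl Step 1: a vertex whose two branches agree.} For $n\ge n_0$ and $|v|\le D$
define $F_{v,n}:E\to\C^H$ by its coordinates
$$F_{v,n}^h(x)=2^{|v|-D}\sum_{w\succeq v}
e\big(h(f_n^{c_w}(x)-y_{w,n})\big),\qquad1\le h\le H .$$
Apply Lemma \ref{fejer} to the uniform distribution on the numbers
$f_n^{c_w}(x)-y_{w,n}$, $w\succeq v$. With the Euclidean norm on $\C^H$, we get
\begin{equation}\label{size}
\kappa\le|F_{v,n}(x)|^2\le H\qquad(x\in E).
\end{equation}
For $|v|<D$ put $\Delta_{v,n}=F_{v1,n}-F_{v0,n}$. Since
$F_{v,n}=\frac12(F_{v0,n}+F_{v1,n})$, we have
$$\tfrac14|\Delta_{v,n}|^2
=\tfrac12|F_{v0,n}|^2+\tfrac12|F_{v1,n}|^2-|F_{v,n}|^2 .$$
Multiply by $2^{-|v|}$ and sum over $|v|<D$. The right side telescopes, so
$$\sum_{|v|<D}2^{-|v|}|\Delta_{v,n}|^2\le4H .$$
The weights $2^{-|v|}$ add up to $D$. Hence there is a word $v$, which we now
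fix, such that
$$\sum_{n=n_0}^N\int|\Delta_{v,n}|^2\,d\sigma\le\frac{4HN}D .$$
Call $x\in E$ {\sl $n$-balanced\/} if $|\Delta_{v,n}(x)|\le\eta$, and let $p_n$
be the $\sigma$-measure of the remaining points. Then
\begin{equation}\label{few}
\sum_{n=n_0}^Np_n\le\frac{4HN}{D\eta^2}.
\end{equation}

\smallskip
{\sl Step 2: nearby balanced points are very close.} Let $x,x'$ be
$n$-balanced, and put $u=d_v\big(f_n(x')-f_n(x)\big)$. We claim that
\begin{equation}\label{close}
2H|u|\le1\quad\Longrightarrow\quad2H|u|\le R^{-W}.
\end{equation}
Fix $w_0\succeq v0$, and let $\alpha=f_n^{c_{w_0}}(x')-f_n^{c_{w_0}}(x)$.
Integrating \eqref{tree} against $df_n$, we see that
$f_n^{c_w}(x')-f_n^{c_w}(x)$ is within $\vre|u|$ of $\alpha+u$ if
$w\succeq v1$, and within $2\vre|u|$ of $\alpha$ if $w\succeq v0$. Therefore
$e(-h\alpha)\Delta^h_{v,n}(x')$ differs by at most $6\pi H\vre|u|$ from
$$e(hu)F^h_{v1,n}(x)-F^h_{v0,n}(x)
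=\big(e(hu)-1\big)F^h_{v1,n}(x)+\Delta^h_{v,n}(x).$$
If $2H|u|\le1$, then $|e(hu)-1|\ge4|u|$ for $1\le h\le H$. Taking norms and
using \eqref{size}, we obtain
$$4\sqrt\kappa\,|u|\le2\eta+6\pi H^{3/2}\vre|u|=2\eta+2\sqrt\kappa\,|u| .$$
Thus $|u|\le\eta/\sqrt\kappa$, which is \eqref{close}.

\smallskip
{\sl Step 3: counting.} Let $\cp_n$ be the partition of $J$ according to the
integer part of $2Hd_vf_n(x)$. By regularity, a cell of $\cp_n$ meets at most
$R^W+2\le(3R)^W$ cells of $\cp_{n+W}$. By regularity and \eqref{close}, its
$n$-balanced points lie in at most two of them. Write $\Ent$ for Shannon
entropy with respect to $\sigma$. Revealing whether a point is $n$-balanced
costs at most $\log2$, so
\begin{equation}\label{entropy}
\Ent(\cp_{n+W}\mid\cp_n)\le\log4+p_nW\log(3R).
\end{equation}
By \eqref{few}, the sum of the $p_n$ over some residue class modulo $W$ in
$[n_0,N]$ is at most $4HN/(D\eta^2W)$. Sum \eqref{entropy} over that class. For
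some $N'>N$ we get
$$\Ent(\cp_{N'})\le\frac NW\log4+\frac{4HN\log(3R)}{D\eta^2}+O(1).$$
Here $O(1)$ is independent of $N$, as there are only finitely many choices of
$v$ and of the first term of the class. The cells of $\cp_{N'}$ are shorter
than $r_N$, so $\Ent(\cp_{N'})=\log\#S$. Now \eqref{goal} follows from
\eqref{depth} and the choice of $W$.
\end{proof}

An uncountable family contains trees of every depth. This leads to the
following consequence, in which no measurability of the family is required.

\begin{cor}\label{countable}
Let $(f_n)$ be $(q,R)$-regular on $J$, and let $\mu$ be a measure of positive
dimension on $J$. Let $\cc$ be a family of continuous functions on $J$, any two
distinct members of which differ $\mu$-almost everywhere. Then all but
countably many $c\in\cc$ satisfy $\mu\big(E(c,\cy,\delta)\big)=0$ for all $\cy$
and all $\delta>0$.
\end{cor}

\begin{proof}
Suppose not, and let $X_j$ be as in Lemma \ref{pieces}. After passing to an
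uncountable subfamily, we have $j$, $\delta>0$ and $m>0$ such that for every
$c\in\cc$, with a suitable $\cy_c$, the Borel set
$Y_c=X_j\cap E(c,\cy_c,\delta)$ has measure at least $m$. Let $D$ and $\vre$ be
given by Theorem \ref{trees} with $s=1/j$, and put $\omega=2^{-D-2}m$. Since
$L^1(\mu)$ is separable, we may pass to an uncountable subfamily again and
assume that $\mu(Y_c\triangle Y_{c'})<\omega$ for all $c,c'\in\cc$.

We claim that for each $l\ge0$, every uncountable $\cc'\subset\cc$ contains
functions $c_w$, $w\in\{0,1\}^l$, whose values form an $\vre$-tree at all
points outside a set of measure at most $(2^l-1)\omega$. For $l=0$ there is
nothing to prove. Assume the claim for $l$. As $C(J)$ is separable, $\cc'$
contains two distinct functions $c^0,c^1$ which are condensation points of
$\cc'$ in the uniform norm. Choose $d>0$ such that $|c^1-c^0|\ge d$ outside a
set of measure at most $\omega$. For $i=0,1$, apply the claim to the
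uncountably many $c\in\cc'$ with $\sup|c-c^i|<\vre d/2$, and call the resulting
functions $c_{iw}$. Wherever $|c^1(x)-c^0(x)|\ge d$, condition \eqref{tree}
holds for the empty word $v$ with $d_v=c^1(x)-c^0(x)$. The total exceptional
measure is at most $2(2^l-1)\omega+\omega$, which proves the claim for $l+1$.

Take $l=D$. The points of $\bigcap_wY_{c_w}$ at which the $c_w$ form an
$\vre$-tree make up a Borel subset of $X_j$ of measure at least
$m-2^{D+1}\omega>0$. Its packing dimension exceeds $1/j$ by Lemma \ref{pieces},
and this contradicts Theorem \ref{trees}.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Suppose that for uncountably many $b$ there are $\psi$ and $\cy$ with
$\mu\big(\psi^{-1}\tilde E(b,\cy)\big)>0$. Let $X_j$ be as in Lemma
\ref{pieces}. Then we can find $j$, $A>1$, $\delta,m>0$, distinct bases
$b_1,b_2,\ldots\in[2^{1/A},2^A]$, diffeomorphisms $\psi_i$ and targets
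$y_{i,n}$, such that each of the sets
$$Y_i=\big\{x\in X_j:\ \|b_i^n\psi_i(x)-y_{i,n}\|\ge\delta
\text{ for all large }n\big\}$$
has measure at least $m$. Let $k$ be given by Theorem \ref{bases} with $s=1/j$.
The set $\limsup Y_i$ has measure at least $m$, and is covered by the countably
many intersections of $k$ of the $Y_i$. One of these intersections has positive
measure, and hence packing dimension greater than $1/j$. This contradicts
Theorem \ref{bases}.

(b) Let $J=[-l,l]$, where $l$ is an integer with $\mu(J)>0$. The maps
$f_n(x)=t_nx$ are $(q,R)$-regular on $J$ for suitable $q,R$. For $c=\psi'$ one
has $f_n^c(x)=t_n\psi(x)-t_n\psi(-l)$, and the last term can be absorbed into
the target. Apply Corollary \ref{countable} to $\mu|_J$, and take the union of
the exceptional families over $l$.

For the last assertion use the maps $\psi(x)=cx$ and constant rational targets.
By (a), an exceptional pair $(b,c)$ has $b\in\Lambda$. By (b), each
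$b\in\Lambda$ occurs with only countably many $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koksma}]
On a compact interval $J\subset(1,\infty)$ the maps $f_n(x)=x^n$ satisfy
$f_n'\ge(\min J)^{n-1}$ and $f_{n+1}'\le2(\max J)f_n'$, so they are regular.
Apply Corollary \ref{countable} to the constant functions $c=\xi$, and exhaust
$(1,\infty)$ by countably many such intervals.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{dichotomy} and \ref{product}]
The set $\Sigma$ of triples $(x,b,c)$ for which $(cb^nx)$ is not dense modulo
one is Borel. Non-atomic measures vanish on countable sets. So Corollary
\ref{product} follows by Fubini's theorem from Theorem \ref{main}(a) if $\mu$
has positive dimension, and from Theorem \ref{koksma} if $\nu$ has.

For countable $B$, Corollary \ref{dichotomy} is contained in the result of
\cite{BBFKW} quoted in \S\ref{intro}. An uncountable Borel set $B$ carries a
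non-atomic probability measure $\nu$, and $N(B)$ is contained in the Borel set
$$Z=\big\{x:\ (x,b,c)\in\Sigma\text{ for $\nu$-almost every }(b,c)\big\}.$$
Suppose that $\dimp Z>s>0$, so that $Z$ has infinite $s$-dimensional packing
measure. By the theorem of Joyce and Preiss \cite{JP}, $Z$ has a compact subset
on which this measure is positive and finite. Let $\mu$ be the restriction of
the packing measure to that subset. Then $\mu$ has positive dimension, and
$\mu\times\nu(\Sigma)>0$ by the definition of $Z$. But Theorem \ref{main} and
Fubini's theorem give $\mu\times\nu(\Sigma)=0$.
\end{proof}

The last proof repeats the idea of Theorem \ref{trees}. Because \eqref{efd}
holds at every small scale, no averaging over $n$ is needed.

\begin{proof}[Proof of Theorem \ref{rajchman}]
Let $Q\le1$ be the supremum, over all non-atomic probability measures $\nu$, of
$\limsup_{|\lambda|\to\infty}\int|\hat\nu(\lambda x)|^2d\mu(x)$. Let $\theta$
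be as in \eqref{efd}, and fix $\vre>0$.

Consider first $\nu=\frac12(\nu_0+\nu_1)$, where $\nu_i$ is a non-atomic
probability measure on $B(c_i,\vre|d|)$ and $d=c_1-c_0\ne0$. Put
$F_i(x)=\hat\nu_i(\lambda x)$, $\Delta=F_1-F_0$ and $r=1/(2|\lambda d|)$, with
$|\lambda|$ so large that $r\le r_0$. For $u=\lambda d(x'-x)$ we have
$$\big|F_i(x')-e\big(\lambda c_i(x'-x)\big)F_i(x)\big|\le2\pi\vre|u| .$$
As in Step 2 above, it follows that for $i=0,1$,
$$|e(u)-1|\,|F_i(x)|\le|\Delta(x)|+|\Delta(x')|+4\pi\vre|u| .$$
If $\theta r<|x'-x|\le r$, then $\theta/2<|u|\le1/2$, and so
$$4\theta^2|F_i(x)|^2\le3|\Delta(x)|^2+3|\Delta(x')|^2+12\pi^2\vre^2 .$$
For $x\in\supp\mu$, these $x'$ carry at least half the measure of $B(x,r)$.
Averaging over them gives
\begin{equation}\label{local}
4\theta^2|F_i(x)|^2\le3|\Delta(x)|^2
+\frac6{\mu(B(x,r))}\int_{B(x,r)}|\Delta|^2d\mu+12\pi^2\vre^2 .
\end{equation}
Each half of $B(x',r)$ is contained in $B(x,r)$ for every $x$ in that half.
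Hence $\int_{B(x',r)}\mu(B(x,r))^{-1}d\mu(x)\le2$ for every $x'$. Integrating
\eqref{local}, we therefore get
$$4\theta^2\int|F_i|^2d\mu\le15\int|\Delta|^2d\mu+12\pi^2\vre^2 .$$
Since $|\hat\nu(\lambda x)|^2=\frac12|F_0|^2+\frac12|F_1|^2-\frac14|\Delta|^2$,
we conclude that
\begin{equation}\label{contract}
\limsup_{|\lambda|\to\infty}\int|\hat\nu(\lambda x)|^2d\mu(x)
\le\Big(1-\frac{\theta^2}{15}\Big)Q+2\vre^2 .
\end{equation}

Now let $\nu$ be any non-atomic probability measure. The maximal dyadic squares
$I\times I'$ with side at most $\vre\operatorname{dist}(I,I')$ partition the
complement of the diagonal in $\R^2$, and the diagonal is $\nu\times\nu$-null.
Writing $\nu_I$ for the normalized restriction of $\nu$ to $I$, we have
$$\nu=\sum_{I\times I'}\nu(I)\nu(I')\,\frac{\nu_I+\nu_{I'}}2 ,$$
where squares of measure zero are omitted. This is a countable convex
combination of measures of the form just treated. By convexity and dominated
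convergence, \eqref{contract} holds for $\nu$ as well. Hence
$Q\le(1-\theta^2/15)Q+2\vre^2$ for every $\vre>0$, so $Q=0$. This is
\eqref{wiener}. The image $\sigma$ of $\mu\times\nu$ under multiplication has
$\hat\sigma(\lambda)=\int\hat\nu(\lambda x)\,d\mu(x)$, so it is Rajchman.

Finally, a restriction of a Rajchman measure to a Borel set is again Rajchman
(approximate the indicator of the set in $L^1$ by linear combinations of
exponentials). Let $\ct$ be unbounded. By Lemma \ref{fejer}, no Rajchman
probability measure is carried by
$\{x:\|t_nx-y_n\|\ge\delta\text{ for all }n\ge n_0\}$. Thus
$\sigma\big(\tilde E(\ct,\cy)\big)=0$. By Fubini's theorem, the Borel set of
$c\ne0$ with $\mu\big(c^{-1}\tilde E(\ct,\cy)\big)>0$ is null for every
non-atomic $\nu$, and so it is countable.
\end{proof}

\section{Examples, related results and further questions}\label{further}

\subsection{Positive dimension is needed}
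Let $C$ be the set of sums $\sum_{j\ge1}\epsilon_j10^{-2^j}$ with
$\epsilon_j\in\{0,1\}$. Since $2^i+2^j$ determines $\{i,j\}$, a product of two
elements of $C$ has no decimal digit greater than $2$. So for a non-atomic
measure on $C$, every $c\in C$ is an exceptional dilation in base $10$. Thus in
Theorem \ref{main}(b) positive dimension cannot be replaced by the absence of
atoms.

\subsection{Smoothness is needed}\label{lipschitz}
The theorem of \cite{BBFKW} allows bi-Lipschitz maps, but Theorem \ref{main}(a)
does not. Call the components of $\{x:\lambda x\bmod1\in[0,1/4]\}$ the
{\sl $\lambda$-intervals}. If $\lambda'\ge100\lambda$, each $\lambda$-interval
contains at least two $\lambda'$-intervals. Given $b\in[100,200]$, let $n(m)$
be the least $n$ with $b^n\ge10^{5m}$. Construct nested $b^n$-intervals,
keeping two children at the levels $n(m)$ and one at all other levels. The
limit set lies in $\tilde E(b,1/2)$, and two of its points which separate at
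level $n(m)$ are at distance comparable to $10^{-5m}$. It is therefore the
image of the central Cantor set of ratio $10^{-5}$ under an increasing
bi-Lipschitz map, which extends to $\R$. So the natural measure on this one
Cantor set is carried by a bi-Lipschitz image of $\tilde E(b,1/2)$ for every
$b\in[100,200]$.

\subsection{Density cannot be replaced by uniform distribution}
Let $(b_j)$ be dense in $[100,200]$. Form a sequence $(\lambda_i)$ by
concatenating runs $b_j^n$, $m_j\le n\le jm_j$, where each run after the first
starts at the least power of $b_j$ exceeding $100$ times the preceding term.
Then $100\le\lambda_{i+1}/\lambda_i\le20000$. Keeping two
$\lambda_{i+1}$-intervals inside each chosen $\lambda_i$-interval, we obtain a
Cantor set $K$ of positive Hausdorff dimension. For $b$ in a small enough open
neighborhood $U_j$ of $b_j$ and every $x\in K$, the points $b^nx$ with
$m_j\le n\le jm_j$ lie in $[-1/8,3/8]$ modulo one. The set $\limsup U_j$ is
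residual in $[100,200]$, hence uncountable. For $b$ in this set, $(b^nx)$ is
uniformly distributed for no $x\in K$.

\subsection{Sets of multiplicity}
By Theorem \ref{rajchman}, if $K$ supports an absolutely decaying probability
measure and $C$ is any uncountable Borel set, then the product set $K\cdot C$
carries a Rajchman measure. This applies to the middle third Cantor set, which
itself carries none; for that set the conclusion fails for every countable $C$.
Products of self-similar sets of uniqueness and homogeneous Moran sets are
studied in \cite{FWZ}. For polynomial decay of multiplicative convolutions,
under dimension assumptions on all the factors, see \cite{Bo,OSS}.

\subsection{Finitely many real bases}
Theorem \ref{bases} makes the dimension small, but not zero. For independent
integer bases and fixed targets, codimensions add until the dimension vanishes
\cite{CS}. Is there $k=k(\delta,A)$ for which the set in Theorem \ref{bases}
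always has dimension zero? Our method does not reach this. Nor does it identify
the countable exceptional sets for a given measure.

\subsection{Two thin sets}
We do not know whether Corollary \ref{product} holds for all pairs of
non-atomic measures. In particular, can there be nonempty perfect sets
$X\subset\R$ and $B\subset(1,\infty)$ such that $(xb^n)$ is dense modulo one
for no $(x,b)\in X\times B$? By Corollary \ref{product} and \cite{JP}, both
sets would have packing dimension zero.

\end{document}
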